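\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\x}{\times}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\quot}{/\!\!/}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\title[E-polynomials by counting fixed points]{E-polynomial of the
$\SL(3,\CC)$-character variety of free groups by counting fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the formula of Lawton and Mu\~noz for the
$E$-polynomials of the $\SL(3,\CC)$- and $\PGL(3,\CC)$-character varieties of
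a free group. It rests on one elementary identity among the numbers of fixed
points of a representation on nine homogeneous sets of $\GL(3,\FF_q)$. Summing
the identity over all representations gives the formula term by term, for both
groups.
\end{abstract}

\maketitle

\section{Introduction}

Fix a complex reductive group $G$ and a group $\Gamma$ with finitely many
generators. The homomorphisms from $\Gamma$ to $G$ form an affine algebraic
set. Its GIT quotient under conjugation,
 $$
 \cM(\Gamma,G)=\Hom(\Gamma,G)\quot G,
 $$
is called the \emph{$G$-character variety of $\Gamma$}. This paper concerns the
free group $\Gamma=F_r$ of rank $r\geq 1$, for which $\Hom(F_r,G)=G^r$.

The $E$-polynomial of $\cM(F_r,\SL(2,\CC))$ was found in \cite{CL}. Lawton and
Mu\~noz \cite{LM} found those of $\cM(F_r,\SL(3,\CC))$ and
$\cM(F_r,\PGL(3,\CC))$, which coincide. They divide the reducible
representations into some twenty strata and compute each stratum for each of
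the two groups, using equivariant $E$-polynomials. A second route works in
every dimension $n$. Mozgovoy and Reineke \cite{MR} obtain a generating
function for $\GL(n,\CC)$ and $\PGL(n,\CC)$ from the Hall algebra and
$\lambda$-ring methods of \cite{Re,MR2}; the case $n=3$ is worked out in
\cite[Section 4]{Za}. Florentino, Nozad and Zamora \cite{FNZ} then pass to
$\SL(n,\CC)$ by studying the action of the center on the cohomology of each
polystable stratum. For odd $n$ there is also an arithmetic comparison due to
Mozgovoy, which we discuss in Remark \ref{rem:primes}.

Like \cite{CL,MR,BH}, we count semisimple representations over $\FF_q$. We do
so with a single identity, Lemma \ref{lem:key}. It gives a linear combination
of fixed point numbers that vanishes on non-semisimple representations and has
the same sum over every semisimple conjugacy class. Since the representations
of $F_r$ fixing a given point are just the $r$-tuples in its stabilizer, the
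count is then immediate, with or without the condition $\det=1$. We never need
the size of a stratum, the answer in dimension $2$, or a generating function.
Apart from textbook facts, the only input is the standard passage from point
counts to $E$-polynomials, recalled in Section \ref{sec:e-poly}.

Some ingredients of the identity are known. Fixed point numbers of this kind
are Burnside's marks \cite{Bu}. The vanishing of the alternating count of
invariant flags, in Section \ref{sec:nonss}, is the three-dimensional case of
\cite[Lemma 3.4]{Re}. That lemma is also the key to \cite{MR}, the earlier work
closest to ours. A related inclusion--exclusion over subalgebras is used in
\cite{KMP} to count the tuples that generate the $3\x 3$ matrix algebra. We
guessed the coefficients of the identity from the formula of \cite{LM}, but its
proof uses none of these works, and we have not seen it stated elsewhere.

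The result to be proved is the following.

\begin{thm}[{\cite[Theorem 1]{LM}}]\label{thm:main}
For every $r\geq1$, both $\cM(F_r,\SL(3,\CC))$ and $\cM(F_r,\PGL(3,\CC))$ have
$E$-polynomial
 \begin{align*}
 P_r(q)={}&(q^8-q^6-q^5+q^3)^{r-1}+(q-1)^{2r-2}(q^{3r-3}-q^r)\\
 &+\tfrac16(q-1)^{2r-2}q(q+1)+\tfrac12(q^2-1)^{r-1}q(q-1)\\
 &+\tfrac13(q^2+q+1)^{r-1}q(q+1)\\
 &-(q-1)^{r-1}q^{r-1}(q^2-1)^{r-1}(2q^{2r-2}-q),
 \end{align*}
where $q=uv$.
\end{thm}

Evaluating at $q=1$ gives:

\begin{cor}[\cite{LM}]
For $r\geq2$, both varieties have Euler characteristic $2\cdot3^{r-2}$.
\end{cor}

\section{Finite fields and $E$-polynomials}\label{sec:e-poly}

The compactly supported rational cohomology of a complex quasi-projective
variety $Y$ carries a mixed Hodge structure; see \cite{PS}. If
$h_c^{j,a,b}(Y)$ are the Hodge numbers of $H^j_c(Y)$, the
\emph{$E$-polynomial} of $Y$ is
 $$
 e(Y)=\sum_{j,a,b}(-1)^jh_c^{j,a,b}(Y)\,u^av^b.
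 $$
We write $q=uv$, so that $e(\CC^*)=q-1$. Mixed Hodge structures are respected
by the K\"unneth isomorphism, and by the isomorphism
$H^*_c(Y/Z)\cong H^*_c(Y)^Z$ for a finite group $Z$ acting on $Y$.

We use Katz's theorem \cite[Appendix]{HRV} in the form given to it by Baraglia
and Hekmati.

\begin{thm}[{\cite[Theorem 1.1]{BH}}]\label{thm:katz}
Let $\Gamma$ be finitely generated and let $A$ be a polynomial. Assume that,
for every prime power $q$, there are exactly $A(q)$ isomorphism classes of
$n$-dimensional semisimple representations of $\Gamma$ over $\FF_q$
$($respectively, of such representations with trivial determinant$)$. Then
$A(uv)$ is the $E$-polynomial of $\cM(\Gamma,\GL(n,\CC))$ $($respectively, of
$\cM(\Gamma,\SL(n,\CC)))$.
\end{thm}

The classes in question are the $\FF_q$-points of an integral model of the
character variety. The theorem gives no information on their number, which we
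now compute for $n=3$.

\section{Fixed points of representations in $\GL(3,\FF_q)$}\label{sec:fixed}

Let $q$ be any prime power, and put $k=\FF_q$, $V=k^3$ and $s=q^2+q+1$. The
letters $\ell,\ell'$ denote lines of $V$, and $W$ denotes a plane. Consider the
three $k$-algebras
 $$
 A_6=k\x k\x k,\qquad A_7=k\x\FF_{q^2},\qquad A_8=\FF_{q^3}.
 $$
An \emph{$A_i$-structure} on $V$ is a $k$-algebra homomorphism
$A_i\to\End(V)$ that makes $V$ a free $A_i$-module of rank one. Any two
$A_i$-structures are conjugate under $\GL(3,k)$, and the stabilizer of each is
the image of the unit group $A_i^*$.

The group $\GL(3,k)$ acts transitively on each of the nine sets $X_i$ below.
Let $H_i$ be the stabilizer of a point of $X_i$, and let $h_i=|H_i|/(q-1)$. For
$i\leq5$ the group $H_i$ consists of the invertible matrices of a given block
shape, from which its order is read off. The last column defines coefficients
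$c_i$.
 $$
 \renewcommand{\arraystretch}{1.15}
 \begin{array}{c|l|c|c}
 i&\text{elements of }X_i&h_i&c_i\\ \hline
 0&\text{a single point}&q^3(q^2-1)(q^3-1)&1\\
 1&\text{lines }\ell&q^3(q-1)(q^2-1)&-1\\
 2&\text{planes }W&q^3(q-1)(q^2-1)&-1\\
 3&\text{flags }\ell\subset W&q^3(q-1)^2&1\\ \hline
 4&\text{splittings }V=\ell\oplus W&q(q-1)(q^2-1)&q\\
 5&\text{splittings with a line }\ell'\subset W&q(q-1)^2&-q\\ \hline
 6&A_6\text{-structures}&(q-1)^2&q(q+1)/6\\
 7&A_7\text{-structures}&q^2-1&q(q-1)/2\\
 8&A_8\text{-structures}&s&q(q+1)/3
 \end{array}
 $$

Given a representation $\rho:\Gamma\to\GL(3,k)$ of any group $\Gamma$, let
$f_i=f_i(\rho)$ be the number of points of $X_i$ fixed by $\rho(\Gamma)$. Write
$\End(\rho)$ for the algebra of matrices commuting with $\rho(\Gamma)$, and
$\Aut(\rho)$ for its unit group.

\begin{lem}\label{lem:key}
For every $\rho:\Gamma\to\GL(3,k)$,
 $$
 \sum_{i=0}^8c_if_i(\rho)=
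 \begin{cases}
 |\Aut(\rho)|/(q-1)&\text{if $\rho$ is semisimple},\\
 0&\text{otherwise}.
 \end{cases}
 $$
\end{lem}

The rest of this section proves the lemma. We split its left-hand side into
three parts:
 \begin{equation}\label{eqn:parts}
 (1-f_1-f_2+f_3)\;+\;q(f_4-f_5)\;+\;(c_6f_6+c_7f_7+c_8f_8).
 \end{equation}

\subsection{The non-semisimple representations}\label{sec:nonss}
If $\rho$ is not semisimple, each part of \eqref{eqn:parts} is zero:
\begin{itemize}
\item Let $S$ be the sum of the irreducible subrepresentations, so that
$0\neq S\neq V$. It contains every invariant line and meets every invariant
plane non-trivially. If $S$ is a line, then $f_1=1$ and $f_3=f_2$. If $S$ is a
plane, it contains $f_1$ invariant lines, while any other invariant plane $W$
contains exactly one, namely $W\cap S$. In both cases $f_3=f_1+f_2-1$.

\item In an invariant splitting $V=\ell\oplus W$, the plane $W$ is not
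semisimple, so it contains exactly one invariant line. Hence $f_4=f_5$.

\item If $\rho$ fixed an $A_i$-structure, its image would lie in $A_i^*$, whose
order is prime to $q$. Then $\rho$ would be semisimple by Maschke's theorem.
Hence $f_6=f_7=f_8=0$.
\end{itemize}

\subsection{The semisimple representations}\label{sec:ss}
By the theorems of Schur and Wedderburn, the endomorphisms of an irreducible
representation of dimension $d$ form a field, whose degree over $k$ divides
$d$. For $d\leq3$ this field is $k$ or $\FF_{q^d}$. So a semisimple $\rho$ is of
one of seven types, distinguished by $\End(\rho)$. It is irreducible (types a
and b), or the sum of a line and an irreducible plane (c and d), or a sum of
three characters, among which there are three, two or one distinct ones (e, f
and g). The fixed point numbers are:
 $$
 \renewcommand{\arraystretch}{1.15}
 \begin{array}{c|ccccccc}
 \text{type}&\text{a}&\text{b}&\text{c}&\text{d}&\text{e}&\text{f}&\text{g}\\
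 \End(\rho)&k&A_8&k\x k&A_7&A_6&k\x M_2(k)&M_3(k)\\ \hline
 f_1=f_2&0&0&1&1&3&q+2&s\\
 f_3&0&0&0&0&6&3(q+1)&(q+1)s\\
 f_4&0&0&1&1&3&1+q(q+1)&q^2s\\
 f_5&0&0&0&0&6&(2q+1)(q+1)&q^2(q+1)s\\
 f_6&0&0&0&0&6&3q(q+1)&q^3(q+1)s\\
 f_7&0&0&0&2&0&q(q-1)&q^3(q-1)s\\
 f_8&0&3&0&0&0&0&q^3(q-1)(q^2-1)
 \end{array}
 $$
They are obtained as follows.
\begin{itemize}
\item \emph{Types} a--e. The irreducible summands are pairwise non-isomorphic,
so the invariant subspaces are their partial sums. This gives $f_1,\ldots,f_5$.
An invariant $A_i$-structure embeds $A_i$ in $\End(\rho)$, and the embedding is
an isomorphism because $\dim\End(\rho)\leq3$. Conversely, in types b, d and e
the space $V$ is free of rank one over $\End(\rho)$, so every isomorphism
$A_i\to\End(\rho)$ is an invariant $A_i$-structure. The $k$-algebras
$A_6,A_7,A_8$ have $6,2,3$ automorphisms, respectively.

\item \emph{Type} f. Here $V=\ell_0\oplus W_0$, and $\Gamma$ acts on the two
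summands by scalars, through different characters. The invariant subspaces are
$U$ and $\ell_0\oplus U$, with $U$ any subspace of $W_0$. The plane $W_0$
contains $q+1$ invariant lines and has one invariant complement. Each of the
other $q+1$ invariant planes contains two invariant lines and has $q$ invariant
complements. This gives $f_1,\ldots,f_5$.

An invariant $A_6$-structure is an ordered decomposition of $V$ into three
invariant lines. One of these is $\ell_0$ and the others are distinct lines of
$W_0$, so $f_6=3(q+1)q$. Next, $\End(\rho)$ preserves $\ell_0$, and no proper
extension field of $k$ can act on a $k$-line. Hence $f_8=0$, and in an invariant
$A_7$-structure the plane on which $\FF_{q^2}$ acts must be $W_0$. All the
$|\GL(2,k)|/(q^2-1)=q(q-1)$ actions of $\FF_{q^2}$ on $W_0$ are invariant, which
gives $f_7$.

\item \emph{Type} g. Scalars fix every point, so $f_i=|X_i|=h_0/h_i$.
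\end{itemize}

Substituting the table in the three parts of \eqref{eqn:parts}, we get
 \begin{alignat*}{2}
 &\text{(a)}\qquad& 1+0+0&=1,\\
 &\text{(b)}& 1+0+q(q+1)&=s,\\
 &\text{(c)}& -1+q+0&=q-1,\\
 &\text{(d)}& -1+q+q(q-1)&=q^2-1,\\
 &\text{(e)}& 1-3q+q(q+1)&=(q-1)^2,\\
 &\text{(f)}& q-q^2(q+2)+q^2(q^2+1)&=(q^2-1)(q^2-q),\\
 &\text{(g)}& q^3-q^4s+q^4(q^4+1)&=q^3(q^2-1)(q^3-1).
 \end{alignat*}
For the third part in (g) we used
$(q+1)^2s+3(q-1)^2s+2(q^2-1)^2=6(q^4+1)$. In each line the right-hand side is
the number of units of $\End(\rho)$ divided by $q-1$. This proves Lemma
\ref{lem:key}. \qed

\section{$E$-polynomial of the $\SL(3,\CC)$-character variety for $F_r$}
\label{sec:SL3}

Let $K$ be $\SL(3,k)$ or $\GL(3,k)$. For a finitely generated group $\Gamma$,
let $N(\Gamma,K)$ be the number of isomorphism classes, that is,
$\GL(3,k)$-conjugacy classes, of semisimple representations $\Gamma\to K$.

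\begin{lem}\label{lem:count}
We have
 $$
 N(\Gamma,K)=\sum_{i=0}^8\frac{c_i}{h_i}\,|\Hom(\Gamma,H_i\cap K)|.
 $$
\end{lem}

\begin{proof}
Sum Lemma \ref{lem:key} over $\rho\in\Hom(\Gamma,K)$. The class of $\rho$ has
$|\GL(3,k)|/|\Aut(\rho)|$ elements, so every semisimple class contributes $h_0$
to the right-hand side. On the left, $\sum_\rho f_i(\rho)$ is the number of
pairs $(\rho,x)$ with $x\in X_i$ fixed by $\rho$. There are $h_0/h_i$ points
$x$. Since $K$ is normal, each of them is fixed by $|\Hom(\Gamma,H_i\cap K)|$
representations. Now divide by $h_0$.
\end{proof}

The determinant maps every $H_i$ onto $k^*$. Indeed, for $i\leq7$ the group
$H_i$ contains the matrices $\operatorname{diag}(t,1,1)$ in a suitable basis,
and on $H_8=\FF_{q^3}^*$ the determinant is the norm. So
$|H_i\cap\SL(3,k)|=h_i$. As $|\Hom(F_r,H)|=|H|^r$ for any finite group $H$,
Lemma \ref{lem:count} gives
 \begin{equation}\label{eqn:SL}
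 N(F_r,\SL(3,k))=\sum_{i=0}^8c_i\,h_i^{\,r-1}=P_r(q).
 \end{equation}
The last equality is a regrouping of terms. The first summand of $P_r$ comes
from $i=0$, the second from $i=3,5$, the next three from $i=6,7,8$, and the last
from $i=1,2,4$. By Theorem \ref{thm:katz},
 $$
 e(\cM(F_r,\SL(3,\CC)))=P_r(q).
 $$

\begin{rem}
The same table counts other loci. The combination
 $$
 1-f_1-f_2+f_3+f_4-f_5+\tfrac13(f_6-f_8)
 $$
is $1$ in type a and $0$ on all other representations. The combination
$\frac16h_6f_6+\frac12h_7f_7+\frac13h_8f_8$ is $|\Aut(\rho)|/(q-1)$ in types b,
d, e, f, g, and $0$ on all other representations. Summing as above, the numbers
of classes of representations $F_r\to\SL(3,k)$ that are absolutely irreducible,
and that are diagonalizable over $\bar k$, are respectively
 \begin{gather*}
 h_0^{r-1}-2h_1^{r-1}+h_3^{r-1}+h_4^{r-1}-h_5^{r-1}
 +\tfrac13\big(h_6^{r-1}-h_8^{r-1}\big),\\
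 \tfrac16h_6^r+\tfrac12h_7^r+\tfrac13h_8^r .
 \end{gather*}
These agree with the $E$-polynomials of the irreducible and abelian loci found
in \cite{LM}.
\end{rem}

\section{$E$-polynomial of the $\PGL(3,\CC)$-character variety for $F_r$}
\label{sec:PGL3}

Since $|H_i|=(q-1)h_i$, Lemma \ref{lem:count} also gives
$N(F_r,\GL(3,k))=(q-1)^rP_r(q)$. By Theorem \ref{thm:katz},
 \begin{equation}\label{eqn:GL}
 e(\cM(F_r,\GL(3,\CC)))=(q-1)^rP_r(q).
 \end{equation}
It remains to remove the scalars. This step is well known (compare
\cite{MR,FNZ}), and we include the argument.

Put $\cM=\cM(F_r,\SL(3,\CC))$ and $T=(\CC^*)^r$, and let $Z\subset T$ be the
group of $r$-tuples of cube roots of unity. Then
 $$
 \PGL(3,\CC)^r=\SL(3,\CC)^r/Z,\qquad \GL(3,\CC)^r=(\SL(3,\CC)^r\x T)/Z,
 $$
where $\zeta\in Z$ sends $(\rho,t)$ to $(\zeta\rho,\zeta^{-1}t)$. Conjugation
commutes with $Z$ and is trivial on $T$, so
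 $$
 \cM(F_r,\PGL(3,\CC))=\cM/Z,\qquad \cM(F_r,\GL(3,\CC))=(\cM\x T)/Z.
 $$
The group $Z$ acts on the connected group $T$ by translations, hence trivially
on $H^*_c(T)$. Therefore
 $$
 H^*_c((\cM\x T)/Z)\cong\big(H^*_c(\cM)\otimes H^*_c(T)\big)^Z
 \cong H^*_c(\cM/Z)\otimes H^*_c(T)
 $$
as mixed Hodge structures. So the left-hand side of \eqref{eqn:GL} equals
$(q-1)^re(\cM/Z)$, and
 $$
 e(\cM(F_r,\PGL(3,\CC)))=P_r(q).
 $$
Together with Section \ref{sec:SL3}, this proves Theorem \ref{thm:main}. \qed

\begin{rem}\label{rem:primes}
Mozgovoy's comparison, recorded at the end of \cite{LM}, uses the bijection
$\SL(n,\FF_p)\to\PGL(n,\FF_p)$ for primes $p$ with $\gcd(n,p-1)=1$. Agreement
of point counts at these primes does not by itself force equal $E$-polynomials,
as one sees for $n=3$ by comparing $\{x^3=1\}$ with a point. The comparison
suffices once both varieties are known to have polynomial count. Formula
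\eqref{eqn:SL} provides this for $\SL(3)$, since it holds for every $q$,
including $q\equiv1\pmod 3$.
\end{rem}

\begin{thebibliography}{KMP}

\bibitem[BH]{BH} D. Baraglia and P. Hekmati, \emph{Arithmetic of singular
character varieties and their $E$-polynomials}, Proc. Lond. Math. Soc. (3)
\textbf{114} (2017), 293--332; arXiv:1602.06996.

\bibitem[Bu]{Bu} W. Burnside, \emph{Theory of groups of finite order}, 2nd ed.,
Cambridge University Press, 1911.

\bibitem[CL]{CL} S. Cavazos and S. Lawton, \emph{$E$-polynomial of
$\SL_2(\CC)$-character varieties of free groups}, Internat. J. Math.
\textbf{25} (2014), 1450058.

\bibitem[FNZ]{FNZ} C. Florentino, A. Nozad and A. Zamora, \emph{Serre
polynomials of $SL_n$- and $PGL_n$-character varieties of free groups},
J. Geom. Phys. \textbf{161} (2021), 104008; arXiv:1912.05852.

\bibitem[HRV]{HRV} T. Hausel and F. Rodriguez-Villegas, \emph{Mixed Hodge
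polynomials of character varieties}, with an appendix by N. M. Katz, Invent.
Math. \textbf{174} (2008), 555--624.

\bibitem[KMP]{KMP} R. V. Kravchenko, M. Mazur and B. V. Petrenko, \emph{On the
smallest number of generators and the probability of generating an algebra},
Algebra Number Theory \textbf{6} (2012), 243--291; arXiv:1001.2873.

\bibitem[LM]{LM} S. Lawton and V. Mu\~noz, \emph{$E$-polynomial of the
$\SL(3,\CC)$-character variety of free groups}, Pacific J. Math. \textbf{282}
(2016), 173--202; arXiv:1405.0816.

\bibitem[MR]{MR} S. Mozgovoy and M. Reineke, \emph{Arithmetic of character
varieties of free groups}, Internat. J. Math. \textbf{26} (2015), 1550100;
arXiv:1402.6923.

\bibitem[MR2]{MR2} S. Mozgovoy and M. Reineke, \emph{On the number of stable
quiver representations over finite fields}, J. Pure Appl. Algebra \textbf{213}
(2009), 430--439; arXiv:0708.1259.

\bibitem[PS]{PS} C. Peters and J. Steenbrink, \emph{Mixed Hodge structures},
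Ergeb. Math. Grenzgeb. (3) \textbf{52}, Springer, 2008.

\bibitem[Re]{Re} M. Reineke, \emph{Counting rational points of quiver moduli},
Int. Math. Res. Not. (2006), Art. ID 70456.

\bibitem[Za]{Za} A. Zamora, \emph{$e$-polynomials of character varieties},
arXiv:2606.26767.

\end{thebibliography}

\end{document}
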